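\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\st}{Strict}
\DeclareMathOperator{\id}{id}
\newcommand{\e}{\operatorname{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\C}{\mathbb{C}}

\title[The operator formula for monotone trapezoids]
{A short proof of the operator formula for monotone trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and H\"ongesberg showed that the number of monotone trapezoids with
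prescribed bottom row and free top row arises from the number of
Gelfand--Tsetlin trapezoids by applying a strictness operator and a ``hidden''
operator. We give a short, self-contained proof of their formula, for every
choice of the hidden operator.

We replace the recursion for monotone trapezoids by a difference equation and
by boundary conditions, each of which identifies only one pair of adjacent
entries. To verify these, we use matrices that anticommute up to scalars. The
proof needs neither Pfaffians nor a distinction of parities.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Gelfand--Tsetlin patterns} \cite{GT50} are triangular arrays of integers
in which consecutive rows interlace. Those with bottom row $(k_1,\ldots,k_n)$
are counted by the product
\begin{equation}\label{weyl}
\prod_{1\le i<j\le n}\frac{k_j-k_i+j-i}{j-i}.
\end{equation}
Requiring the rows to increase strictly leads to the \emph{monotone triangles}
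of Mills, Robbins and Rumsey \cite{MRR83}, which encode alternating sign
matrices when the bottom row is $(1,\ldots,n)$. Fischer \cite{Fis06} discovered
that their number is obtained from \eqref{weyl} by applying one shift operator
expression for each pair $i<j$. She used this in a new proof of the refined
alternating sign matrix theorem \cite{Fis07}, and she later simplified the
proof of the operator formula itself \cite{Fis10}.

If some rows are removed from the top, and the new top row is left free, one
obtains \emph{Gelfand--Tsetlin trapezoids} and \emph{monotone trapezoids}. The
former can be counted by a Pfaffian, using \cite{Ste90}. For the latter,
Fischer and H\"ongesberg \cite{FH25} established an operator formula that
contains an additional \emph{hidden operator}, see Theorem~\ref{main}. Their
proof, the only one we know of, inserts the Pfaffian into the recursion for
monotone trapezoids. This produces $2^{n-1}$ terms, all but $n$ of which
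are shown to cancel in groups. The argument relies on an extension of urban
renewal and on a decomposition of the counting polynomial for trapezoids with
$h+1$ rows into $2^h$ parts, and it treats the two parities of $n+h$ separately.

The purpose of this paper is to give a proof that avoids all of these steps.
Its main point is Lemma~\ref{sum}: the recursion follows from a difference
equation and from boundary conditions which have to be checked \emph{only after
taking differences in all later variables}. Because of these differences, each
boundary term vanishes on its own, and nothing needs to be grouped.

\medskip

Several ingredients go back to earlier work. The relevant properties of the
hidden operator were identified in \cite[Section~5]{FH25}. From that paper we
also take the idea of passing to the symmetric part in two adjacent variables,
on which symmetric operators act by lowering $h$. Versions of our
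Lemmas~\ref{contract}, \ref{invariant} and~\ref{degree} occur in
\cite[Sections~3, 6 and~7]{FH25}; here they receive new and shorter proofs.
Boundary conditions without the additional differences are central to
\cite{Fis10}, and they are familiar from the Bethe ansatz for square ice
\cite{Lie67}. The block matrix \eqref{psi} is borrowed from the description of
M\"obius transformations by Vahlen matrices \cite[Chapter~19]{Lou01}. No
result of these works is assumed in what follows.

\section{Main result}

We write $\bk_n=(k_1,\ldots,k_n)$, and similarly for other letters. The
sequence $\bl_{n-1}$ \emph{interlaces} $\bk_n$ if
$k_1\le l_1\le k_2\le\dots\le l_{n-1}\le k_n$.

\begin{definition}
Let $0\le h\le n$. An \emph{$(h,n)$-Gelfand--Tsetlin trapezoid} consists of
$h+1$ weakly increasing rows of integers, of lengths $n-h,\ldots,n$ from top to
bottom, such that each row but the last interlaces the row below it. It is an
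\emph{$(h,n)$-monotone trapezoid} if all of its rows increase strictly.
\end{definition}

Let $\GT_h(\bk_n)$ and $\MT_h(\bk_n)$ be the respective numbers of such
trapezoids with bottom row $\bk_n$. For weakly increasing $\bk_n$, the first
number is given by a polynomial in $\bk_n$, see \eqref{shift}. Operators are
always applied to this polynomial before integers are substituted.

\medskip

{\bf The strict operator.} Let $\e_x f(x)=f(x+1)$ and $\Delta_x=\e_x-\id$. We
abbreviate $\e_i=\e_{k_i}$ and $\Delta_i=\Delta_{k_i}$. As $\Delta_i$ lowers
the degree in $k_i$, formal power series in $\Delta_1,\ldots,\Delta_n$ act on
polynomials in $\bk_n$. These operators commute, and those with constant term
$1$ are invertible. In particular, this gives an inverse of
\[
\st_{x,y}=\e_x^{-1}+\e_y-\e_x^{-1}\e_y=\e_x^{-1}\,W(\Delta_x,\Delta_y),
\qquad\text{where } W(x,y)=1+x+xy.
\]

{\bf The hidden operator.} Consider the involution $\iota(x)=-x/(1+x)$. Let
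$P(x,y)\in\C[[x,y]]$ have non-zero constant term and satisfy
\begin{equation}\label{P}
\frac{P(x,\iota(x))\,P(\iota(x),x)}{P(x,x)\,P(\iota(x),\iota(x))}
=\frac{1+x}{1+x+x^2}.
\end{equation}
An example is $1-(1+x)(1+y)-e^{i\pi/3}(2+x)$. Following \cite{FH25}, we call
\begin{equation}\label{A}
A(x,y)=L(x,y)\,\frac{P(x,y)\,P(y,x)}{P(\iota(x),y)\,P(\iota(y),x)},
\qquad L(x,y)\in\{1+x+y,\ 1-xy\},
\end{equation}
a \emph{hidden formal power series}, and we put $A_{x,y}=A(\Delta_x,\Delta_y)$.

\begin{theorem}[{\cite[Theorem~5]{FH25}}]\label{main}
For every hidden formal power series $A(x,y)$, all $0\le h\le n$ and all
integers $k_1<\dots<k_n$,
\[
\MT_h(\bk_n)=\prod_{1\le i<j\le n}\st_{k_i,k_j}^{-1}A_{k_i,k_j}\,\GT_h(\bk_n).
\]
\end{theorem}

{\bf Outline of the paper.} After a sketch in Section~\ref{sec:sketch}, we
collect the properties of $A(x,y)$ in Section~\ref{sec:hidden}.
Section~\ref{sec:first} reduces the theorem to three lemmas on
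Gelfand--Tsetlin trapezoids, and these are proved in Section~\ref{sec:second}.

\section{Sketch of the proof of Theorem~\ref{main}}\label{sec:sketch}

{\bf Replacing the recursion.} We use induction on $h$. A sum over strictly
increasing interlacing rows can be recovered from its difference
$\Delta_2\cdots\Delta_n$, one variable at a time, provided that a boundary
condition on $k_i=k_{i+1}$ supplies the initial value in each step
(Lemma~\ref{sum}). The difference equation is easy to verify, so the work lies
in the boundary conditions.

\medskip

{\bf Removing two variables.} The operator in the $i$-th boundary condition is
symmetric in $k_i$ and $k_{i+1}$. Applying such an operator and then setting
$k_i=k_{i+1}$ amounts to deleting both variables and extracting the coefficient
of $z^h$ from a series in an auxiliary variable $z$ (Lemma~\ref{contract}).

\medskip

{\bf Bounding the degree.} Two factors of the resulting operator depend on $z$.
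One acts as the identity (Lemma~\ref{invariant}). The other contains the
differences in the later variables, and it produces a polynomial of degree less
than $h$ in $z$ (Lemma~\ref{degree}). Hence the coefficient is zero.

\section{The hidden formal power series}\label{sec:hidden}

We set
\begin{equation}\label{z}
z=y\,\iota(y)=-y-\iota(y)=-\frac{y^2}{1+y}.
\end{equation}
A symmetric formal power series $\Phi(u,v)$, possibly depending on further
variables, is a power series in $uv$ and $-u-v$. Therefore $\Phi(y,\iota(y))$
is a power series in $z$, obtained by replacing both $uv$ and $-u-v$ by $z$.
Such an expansion in $z$ is unique, and $\langle z^h\rangle$ denotes the
coefficient of $z^h$ in it. In particular, we regard the second of the series
\[
U(x,y)=\frac{A(x,y)}{W(x,y)}
\qquad\text{and}\qquad
V(x)=U(x,y)\,U(x,\iota(y))
\]
as an element of $\C[[z]][[x]]$. Finally, let
\begin{equation}\label{C}
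C(x)=\frac{1+z\,p(\iota(x))}{1+z\,p(x)}\in\C[z][[x]],
\qquad\text{where } p(x)=x(1+x).
\end{equation}

\begin{lemma}\label{hidden}
Every hidden formal power series has the following properties.
\begin{enumerate}
\item\label{h1} $A(x,y)$ is symmetric, $A(0,0)=1$ and $A(y,\iota(y))=1$.
\item\label{h2} $V(x)\,V(\iota(x))=1$ and $V(0)=1$.
\item\label{h3} $U(y,x)\,U(\iota(y),x)=(1+x)^2\,C(x)\,V(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims in \eqref{h1} are clear from \eqref{A}. The last one
follows from \eqref{P}, since $L(y,\iota(y))=(1+y+y^2)/(1+y)$ for both choices
of $L$.

For \eqref{h2}, let
$N(f)=f(x,y)f(x,\iota(y))f(\iota(x),y)f(\iota(x),\iota(y))$. The map $N$ is
multiplicative, and $N(f)$ does not change when $\iota$ is applied to one of
the variables of $f$. Thus $N(A)=N(L)$. Moreover, $N(1+x)=N(1+y)=1$ and
\[
1+x+y=(1+y)\,W(x,\iota(y)),\qquad 1-xy=(1+x)\,W(\iota(x),y),
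\]
so that $N(L)=N(W)$. We conclude that $V(x)V(\iota(x))=N(U)=1$. In particular
$V(0)^2=1$, and as the series $V(0)$ has constant term $1$, it is equal to $1$.

Finally, \eqref{z} gives
\begin{align*}
W(x,y)\,W(x,\iota(y))&=(1+x)^2-zx=(1+x)^2\bigl(1+z\,p(\iota(x))\bigr),\\
W(y,x)\,W(\iota(y),x)&=1+z\,p(x).
\end{align*}
Dividing these identities and using the symmetry of $A$ proves \eqref{h3}.
\end{proof}

\section{First part of the proof of Theorem~\ref{main}}\label{sec:first}

{\bf Shifting the counting polynomial.} For a polynomial $f$, we interpret
$\sum_{l=u}^{v-1}f(l)$ as the polynomial $g(v)-g(u)$, where $g$ is any
polynomial with $\Delta_l\, g(l)=f(l)$. We define polynomials $G_h(\bk_n)$ for
\emph{all} $h,n\ge0$. Let $G_0(\bk_n)=1$, let $G_h(\bk_0)=0$ for $h\ge1$, and
let
\begin{equation}\label{G}
G_h(\bk_n)=\sum_{l_1=k_1}^{k_2-1}\cdots\sum_{l_{n-1}=k_{n-1}}^{k_n-1}
G_{h-1}(\bl_{n-1})\qquad(h,n\ge1).
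\end{equation}
By induction on $h$, these polynomials are \emph{translation invariant}, that
is, fixed by $\e_1\cdots\e_n$, and
\begin{equation}\label{shift}
\GT_h(\bk_n)=G_h(k_1+1,\ldots,k_n+n)\qquad(n\ge h).
\end{equation}
Applying $\Delta_n,\Delta_{n-1},\ldots$ in this order removes the sums in
\eqref{G} one after the other. For $h\ge1$ and $1\le j\le n$, this gives
\begin{equation}\label{peel}
\Delta_{j+1}\cdots\Delta_n\,G_h(\bk_n)
=\sum_{l_1=k_1}^{k_2-1}\cdots\sum_{l_{j-1}=k_{j-1}}^{k_j-1}
G_{h-1}(\bl_{j-1},k_{j+1},\ldots,k_n).
\end{equation}
In particular, for $h\ge1$,
\begin{equation}\label{peelall}
\Delta_2\cdots\Delta_n\,G_h(\bk_n)=G_{h-1}(k_2,\ldots,k_n)
\qquad\text{and}\qquad
\Delta_1\cdots\Delta_n\,G_h(\bk_n)=0,
\end{equation}
where the second identity also holds for $n=0$.

We have $\st_{k_i,k_j}^{-1}A_{k_i,k_j}=\e_i\,U(\Delta_i,\Delta_j)$, and
$\prod_{i=1}^n\e_i^{n-i}\GT_h(\bk_n)=G_h(\bk_n)$ by \eqref{shift} and
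translation invariance. Hence the right-hand side in Theorem~\ref{main} is the
translation invariant polynomial
\begin{equation}\label{F}
F_h(\bk_n)=\prod_{1\le r<s\le n}U(\Delta_r,\Delta_s)\,G_h(\bk_n).
\end{equation}

{\bf Difference equation and boundary conditions.} The next lemma is the only
place where the strict increase along rows enters.

\begin{lemma}\label{sum}
Let $n\ge1$, and let $F(\bk_n)$ and $f(\bl_{n-1})$ be polynomials such that
\begin{align}
\Delta_2\cdots\Delta_n\,F(\bk_n)&=f(k_2+1,\ldots,k_n+1),\label{diffeq}\\
W(\Delta_i,\Delta_{i+1})\,\Delta_{i+2}\cdots\Delta_n\,F(\bk_n)
\big|_{k_i=k_{i+1}}&=0\qquad(1\le i<n).\label{boundary}
\end{align}
Then, for all integers $k_1<\dots<k_n$, we have $F(\bk_n)=\sum f(\bl_{n-1})$,
where the sum is over all strictly increasing integer sequences $\bl_{n-1}$
that interlace $\bk_n$.
\end{lemma}

\begin{proof}
Let $H_i=\prod_{r=i+1}^n(\id-\e_r^{-1})\,F$, so that $H_n=F$ and
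$H_1=f(k_2,\ldots,k_n)$. For the moment, fix $i<n$ and display only the
arguments in positions $i$ and $i+1$. By definition,
$H_i(a,l)=H_{i+1}(a,l)-H_{i+1}(a,l-1)$. As
$W(\Delta_i,\Delta_{i+1})=\id+\e_i\e_{i+1}-\e_{i+1}$, condition
\eqref{boundary} at $k_i=k_{i+1}=a-1$ says that
\[
H_{i+1}(a,a)=H_{i+1}(a-1,a)-H_{i+1}(a-1,a-1)=H_i(a-1,a).
\]
For integers $a\le b$, it follows that
\begin{equation}\label{min}
H_{i+1}(a,b)=H_{i+1}(a,a)+\sum_{l=a+1}^{b}H_i(a,l)
=\sum_{l=a}^{b}H_i(\min(a,l-1),\,l).
\end{equation}

We claim that
$H_i(\bk_n)=\sum f(\bl_{i-1},k_{i+1},\ldots,k_n)$ for all integer sequences
$\bk_n$ with $k_1<\dots<k_{i-1}\le k_i$, where the sum is over all strictly
increasing $\bl_{i-1}$ that interlace $\bk_i$. This is true for $i=1$, and the
case $i=n$ implies the lemma. To pass from $i$ to $i+1$, suppose that
$k_1<\dots<k_i\le k_{i+1}$ and use \eqref{min} with $(a,b)=(k_i,k_{i+1})$. The
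claim for $i$ applies to each summand, because
$\min(k_i,l-1)\ge k_i-1\ge k_{i-1}$. It remains to note that, for
$k_i\le l\le k_{i+1}$, the sequence $(\bl_{i-1},l)$ is strictly increasing and
interlaces $\bk_{i+1}$ if and only if $\bl_{i-1}$ is strictly increasing and
interlaces $(k_1,\ldots,k_{i-1},\min(k_i,l-1))$.
\end{proof}

{\bf Three lemmas.} From now on, $R$ is an arbitrary commutative $\C$-algebra,
and $\bk_n^{i,i+1}$ is $\bk_n$ with $k_i$ and $k_{i+1}$ deleted. The following
statements hold for all $h,n\ge0$.

\begin{lemma}\label{contract}
Let $1\le i<n$, and let $\Phi\in R[[x_1,\ldots,x_n]]$ be symmetric in $x_i$ and
$x_{i+1}$. Then
\[
\Phi(\Delta_1,\ldots,\Delta_n)\,G_h(\bk_n)\big|_{k_i=k_{i+1}}
=\langle z^h\rangle\,
\Phi(\Delta_1,\ldots,\Delta_{i-1},y,\iota(y),\Delta_{i+2},\ldots,\Delta_n)\,
G_h(\bk_n^{i,i+1}).
\]
\end{lemma}

\begin{lemma}\label{invariant}
If $B(x)\in R[[x]]$ satisfies $B(x)B(\iota(x))=1$ and $B(0)=1$, then
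\[
\prod_{r=1}^nB(\Delta_r)\,G_h(\bk_n)=G_h(\bk_n).
\]
\end{lemma}

\begin{lemma}\label{degree}
For $0\le j\le n$, let $Q_j=\prod_{r=j+1}^nC(\Delta_r)\,G_h(\bk_n)$, with $C$
as in \eqref{C}. Then $Q_j$ has degree at most $h$ in $z$. If $h\ge1$, then
$\Delta_{j+1}\cdots\Delta_n\,Q_j$ has degree less than $h$ in $z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
As $U(0,0)=1$, we have $F_0(\bk_n)=1=\MT_0(\bk_n)$. Let $n\ge h\ge1$. Deleting
the bottom row shows that $\MT_h(\bk_n)$ is the sum of $\MT_{h-1}(\bl_{n-1})$
over all strictly increasing $\bl_{n-1}$ that interlace $\bk_n$. By induction
on $h$, it therefore suffices to verify the hypotheses of Lemma~\ref{sum} for
$F=F_h$ and $f=F_{h-1}$.

We start with \eqref{diffeq}. By \eqref{peelall}, and since $\Delta_1$ acts as
$0$ on polynomials that do not depend on $k_1$,
\[
\Delta_2\cdots\Delta_n\,F_h(\bk_n)
=\prod_{2\le r<s\le n}U(\Delta_r,\Delta_s)\prod_{s=2}^nU(0,\Delta_s)\,
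G_{h-1}(k_2,\ldots,k_n).
\]
Because $U(0,y)U(0,\iota(y))=V(0)=1$, Lemma~\ref{invariant} allows us to omit
the second product. What remains is
$F_{h-1}(k_2,\ldots,k_n)=F_{h-1}(k_2+1,\ldots,k_n+1)$.

For \eqref{boundary}, fix $i$ and let
$J=\{1,\ldots,n\}\setminus\{i,i+1\}$. The operator that is applied to
$G_h(\bk_n)$ in \eqref{boundary} is $\Phi(\Delta_1,\ldots,\Delta_n)$, where
\[
\Phi=A(x_i,x_{i+1})
\prod_{\substack{r,s\in J\\ r<s}}U(x_r,x_s)
\prod_{r<i}U(x_r,x_i)\,U(x_r,x_{i+1})
\prod_{r>i+1}x_r\,U(x_i,x_r)\,U(x_{i+1},x_r).
\]
This series is symmetric in $x_i$ and $x_{i+1}$. By Lemmas~\ref{contract}
and~\ref{hidden}, the left-hand side of \eqref{boundary} is thus equal to
\[
\langle z^h\rangle
\Biggl[\,\prod_{\substack{r,s\in J\\ r<s}}U(\Delta_r,\Delta_s)
\prod_{r>i+1}\e_r^2\Biggr]
\Biggl[\,\prod_{r>i+1}\Delta_r\,C(\Delta_r)\Biggr]
\Biggl[\,\prod_{r\in J}V(\Delta_r)\Biggr]\,G_h(\bk_n^{i,i+1}).
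\]
The third bracket fixes $G_h(\bk_n^{i,i+1})$, by Lemma~\ref{invariant} with
$R=\C[[z]]$. The second bracket turns it into a polynomial of degree less than
$h$ in $z$, by Lemma~\ref{degree} for $n-2$ variables and $j=i-1$. The first
bracket does not involve $z$. So the coefficient of $z^h$ vanishes.
\end{proof}

\begin{remark}
The differences $\Delta_{i+2}\cdots\Delta_n$ in \eqref{boundary} are essential.
For example,
\[
\MT_1(\bk_4)=(k_2-k_1+1)(k_3-k_2+1)(k_4-k_3+1)-(k_2-k_1+1)-(k_4-k_3+1),
\]
and applying $W(\Delta_2,\Delta_3)$ and setting $k_2=k_3$ gives $-2$. They are
not needed for monotone triangles, where $h\ge n-1$ and hence
$G_h(\bk_n^{i,i+1})=0$.
\end{remark}

\section{Proofs of Lemmas~\ref{contract}, \ref{invariant} and \ref{degree}}
\label{sec:second}

\subsection{Proof of Lemma~\ref{contract}}
Define polynomials $\sigma_h$ by $\sigma_0=1$ and
\[
\sigma_h(u,v)=-\frac12\sum_{l=u}^{v-1}\sum_{m=u}^{v-1}\sigma_{h-1}(l,m)
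\qquad(h\ge1),
\]
and set $\sigma_h=0$ for $h<0$. They are symmetric and translation invariant,
and $\sigma_h(u,u)=0$ unless $h=0$. If
$\Delta_l\Delta_mS(l,m)=\sigma_{h-1}(l,m)$, then the double sum equals
$S(v,v)-S(u,v)-S(v,u)+S(u,u)$. This gives the first of the identities
\begin{equation}\label{lower}
\Delta_u\Delta_v\,\sigma_h=\sigma_{h-1},\qquad
(-\Delta_u-\Delta_v)\,\sigma_h=\sigma_{h-1},
\end{equation}
and the second follows since
$\Delta_u\Delta_v+\Delta_u+\Delta_v=\e_u\e_v-\id$ annihilates $\sigma_h$.

Next we define $2^h\times2^h$ matrices $\psi_h(k)$ with polynomial entries. Let
$\psi_0(k)=(1)$ and, for $h\ge1$,
\begin{equation}\label{psi}
\psi_h(k)=\begin{pmatrix}a(k)\\ I\end{pmatrix}
\begin{pmatrix}I&-a(k)\end{pmatrix}
=\begin{pmatrix}a(k)&-a(k)^2\\ I&-a(k)\end{pmatrix},
\qquad a(k)=\sum_{l=0}^{k-1}\psi_{h-1}(l),
\end{equation}
where $I$ denotes an identity matrix of the appropriate size. For $n\ge1$, the
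factorization shows that the lower left block of
$\psi_h(k_1)\cdots\psi_h(k_n)$ is
\[
\bigl(a(k_2)-a(k_1)\bigr)\cdots\bigl(a(k_n)-a(k_{n-1})\bigr)
=\sum_{l_1=k_1}^{k_2-1}\cdots\sum_{l_{n-1}=k_{n-1}}^{k_n-1}
\psi_{h-1}(l_1)\cdots\psi_{h-1}(l_{n-1}).
\]
Comparing with \eqref{G} and its initial values, we see that \emph{$G_h(\bk_n)$
is the lower left entry of $\psi_h(k_1)\cdots\psi_h(k_n)$}, for all $h,n\ge0$.

We claim that
\begin{equation}\label{clifford}
\psi_h(u)\psi_h(v)+\psi_h(v)\psi_h(u)=2\sigma_h(u,v)\,I.
\end{equation}
This is clear for $h=0$. For $h\ge1$, let $b=a(v)-a(u)$. By induction,
\[
b^2=\sum_{l=u}^{v-1}\sum_{m=u}^{v-1}\psi_{h-1}(l)\psi_{h-1}(m)
=\sum_{l=u}^{v-1}\sum_{m=u}^{v-1}\sigma_{h-1}(l,m)\,I=-2\sigma_h(u,v)\,I.
\]
The case $u=0$ shows that $a(k)^2$ is a scalar matrix, and hence so is
$c=a(u)^2-a(v)^2$. The factorization in \eqref{psi} implies $\psi_h(k)^2=0$.
Therefore the left-hand side of \eqref{clifford} is
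\[
-\bigl(\psi_h(v)-\psi_h(u)\bigr)^2
=-\begin{pmatrix}b&c\\0&-b\end{pmatrix}^2
=-\begin{pmatrix}b^2&0\\0&b^2\end{pmatrix}=2\sigma_h(u,v)\,I,
\]
as claimed.

Let $\tau$ be the operator that interchanges $k_i$ and $k_{i+1}$. Applying
\eqref{clifford} to the $i$-th and $(i+1)$-st factors of
$\psi_h(k_1)\cdots\psi_h(k_n)$ yields
\begin{equation}\label{sympart}
\tfrac12(\id+\tau)\,G_h(\bk_n)=\sigma_h(k_i,k_{i+1})\,G_h(\bk_n^{i,i+1}).
\end{equation}
Now $\tau$ commutes with $\Phi(\Delta_1,\ldots,\Delta_n)$, and it has no effect
once we set $k_i=k_{i+1}$. On the left-hand side of Lemma~\ref{contract}, we
may thus replace $G_h(\bk_n)$ by \eqref{sympart}. Expand $\Phi$ in the products
$(x_ix_{i+1})^\alpha(-x_i-x_{i+1})^\beta$. By \eqref{lower}, the corresponding
operator maps $\sigma_h$ to $\sigma_{h-\alpha-\beta}$, whose value at
$k_i=k_{i+1}$ is $1$ if $\alpha+\beta=h$ and $0$ otherwise. This value is
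$\langle z^h\rangle z^{\alpha+\beta}$, and the lemma follows from \eqref{z}.
\qed

\subsection{Proof of Lemma~\ref{invariant}}
The two remaining proofs rest on the following observations.

\begin{cor}\label{vanish}
Let $h\ge1$ and $1\le i<n$. If $B(x)\in R[[x]]$ satisfies
$B(x)B(\iota(x))=1$, then $B(\Delta_i)B(\Delta_{i+1})\,G_h(\bk_n)$ vanishes for
$k_i=k_{i+1}$. This remains true after applying operators in the other
variables.
\end{cor}

\begin{proof}
Use Lemma~\ref{contract} with $\Phi=B(x_i)B(x_{i+1})$, which becomes the
constant $1$ at $(x_i,x_{i+1})=(y,\iota(y))$. Operators in the other variables
commute with setting $k_i=k_{i+1}$.
\end{proof}

\begin{lemma}\label{unique}
Let $1\le j\le n$ and $H\in R[k_1,\ldots,k_n]$. If
$\Delta_{j+1}\cdots\Delta_nH=0$ and $H|_{k_i=k_{i+1}}=0$ for all $j\le i<n$,
then $H=0$.
\end{lemma}

\begin{proof}
There is nothing to show for $j=n$. For $j<n$, the polynomial
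$\Delta_{j+2}\cdots\Delta_nH$ does not depend on $k_{j+1}$ and vanishes for
$k_{j+1}=k_j$. So it is zero, and we may replace $j$ by $j+1$.
\end{proof}

We now prove Lemma~\ref{invariant} by induction on $h$. It is trivial if $h=0$
or $n=0$. Otherwise, let
$H=\prod_{r=1}^nB(\Delta_r)\,G_h(\bk_n)-G_h(\bk_n)$. By \eqref{peelall},
$B(0)=1$ and the induction hypothesis, we have $\Delta_2\cdots\Delta_nH=0$. By
Corollary~\ref{vanish}, applied to $B$ and to the constant series $1$, we have
$H|_{k_i=k_{i+1}}=0$ for all $1\le i<n$. Hence $H=0$ by Lemma~\ref{unique}.
\qed

\subsection{Proof of Lemma~\ref{degree}}
We use induction on $h$, and all degrees are taken with respect to $z$. For
$h=0$, we have $Q_j=1$ because $C(0)=1$. Let $h\ge1$.

We begin with the second assertion. For $j=0$, the polynomial
$\Delta_{j+1}\cdots\Delta_nQ_j$ is zero by \eqref{peelall}. For $j\ge1$, it
arises, by \eqref{peel}, from
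\[
\prod_{r=j+1}^nC(\Delta_r)\,G_{h-1}(\bl_{j-1},k_{j+1},\ldots,k_n)
\]
by summing over $l_1,\ldots,l_{j-1}$. Its degree is therefore at most $h-1$, by
the first assertion for $h-1$.

The first assertion is trivial for $j=n$, so let $j<n$. Since
$Q_j=C(\Delta_{j+1})Q_{j+1}$ and
$C(x)=1+z\,p(\iota(x))-z\,p(x)\,C(x)$, we have
\[
Q_j=Q_{j+1}+z\,p(\iota(\Delta_{j+1}))\,Q_{j+1}-z\,\e_{j+1}\Delta_{j+1}\,Q_j .
\]
We apply $D=\Delta_{j+2}\cdots\Delta_n$ to this identity. By the second
assertion, both $DQ_{j+1}$ and $\Delta_{j+1}DQ_j$ have degree less than $h$.
Hence $DQ_j$ has degree at most $h$. Moreover, $C(x)C(\iota(x))=1$, so
Corollary~\ref{vanish} with $R=\C[z]$ shows that $Q_j|_{k_i=k_{i+1}}=0$ for
$j+1\le i<n$. For each $d>h$, the coefficient of $z^d$ in $Q_j$ thus satisfies
the hypotheses of Lemma~\ref{unique} with $j+1$ in place of $j$, and so it is
zero. This proves Lemma~\ref{degree} and completes the proof of
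Theorem~\ref{main}. \qed

\end{document}
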